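# A short proof of Williamson's theorem on cylindrical model structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Williamson proved that a suitably structured adjoint cylinder and co-cylinder with strict identities give two model structures whose weak equivalences are the homotopy equivalences. We deduce this from three short lemmas. The proof uses only one of his three connections and assumes no structure on the co-cylinder. An example shows that the resulting theorem applies to strictly more cylinders.

## 1. Introduction

### The known result

Let $\mathcal A$ be a category with finite limits and colimits. Let $C$ be a cylinder on $\mathcal A$ that is left adjoint to a co-cylinder $P$, compatibly with end points and contractions. Consider the following structures on $C$, and their duals on $P$:

- **(a)** a contraction, together with an involution, a subdivision and a lower right connection $\Gamma_{lr}$ compatible with it, such that identities are strict;
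- **(b)** an upper left connection $\Gamma_{ul}$;
- **(c)** an upper right connection $\Gamma_{ur}$ such that $\Gamma_{lr}$ and $\Gamma_{ur}$ are compatible with the subdivision.

The equations of (a) are listed in Section 4.

**Williamson's theorem** [W, Chapter 15]. *Suppose that both $C$ and $P$ have (a) and (b), that $C$ preserves mapping cylinders, and that $P$ preserves mapping co-cylinders.*

1. *If $C$ has (c), then the cofibrations, homotopy equivalences and normally cloven fibrations form a model structure.*
2. *If $P$ has (c), then the normally cloven cofibrations, homotopy equivalences and fibrations form a model structure.*

Williamson's proof, developed in Chapters 7–13 of [W], is the only one I know in this generality. His lifting axioms rest on three intermediate results:

- Dold's theorem on fibre homotopy equivalences, proved using (b);
- a strong deformation retraction of $CB$ onto the mapping cylinder of any cofibration $A\to B$, constructed using (c);
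- the covering homotopy extension property.

There are related results in other settings. The prototype is Strøm's model structure on spaces [St]. Barthel and Riehl [BR] treat topologically enriched categories under a smallness hypothesis. Lack [L, §3] gives a short construction for 2-categories, where homotopies are invertible 2-cells. Van den Berg and Garner [BG] construct one weak factorisation system from strictly unital path objects.

The criteria of Cavallo and Sattler [CS, §3] start from two given weak factorisation systems, whereas here the work lies in constructing those systems. To my knowledge Sattler's note [Sa], which shares Williamson's title, is of the same kind, but I have seen only its opening.

### What is new

We prove both parts of Williamson's theorem assuming only that **$C$ has (a) and a right adjoint**. The proof is Section 3, and it quotes no result from the literature.

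The main simplification is Lemma 3, which solves the lifting problem for a cofibration against a trivial normally cloven fibration by explicit formulas. It replaces all three intermediate results above. Only a special case of Dold's theorem [D] remains, and it is obtained by transporting two homotopies along the same double homotopy. This is why (b) and (c) are not needed. Section 5 shows that (c) is a real restriction, since it forces homotopies to have strict left inverses.

The other ingredients are known ideas, proved again here. Lemmas 1 and 2 adapt the argument of van den Berg and Garner [BG, §6], which is also used in [W] and goes back to Hurewicz's regular lifting functions [H]. The two-step factorisation appears in [L] and [W]. The retract argument is Quillen's [Q].

## 2. Setting and statement

### Homotopies

A *cylinder* on $\mathcal A$ is a functor $C:\mathcal A\to\mathcal A$ with natural maps $i_0,i_1:X\to CX$ and $p:CX\to X$ such that $pi_0=pi_1=1$.

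A *homotopy* $h:X\rightsquigarrow Y$ is a map $h:CX\to Y$. Its ends are $h_0=hi_0$ and $h_1=hi_1$, and we write $h:h_0\Rightarrow h_1$. The *constant* homotopy at $f$ is $0_f=fp$, written $0$ when $f$ is clear.

Given $a:X'\to X$ and $b:Y\to Y'$, we can *whisker* $h$ to obtain homotopies
$$h\cdot a=h\circ Ca,\qquad bh=b\circ h.$$

We call the cylinder *structured* if it has a right adjoint $P$ and homotopies carry the following three operations.

- **(R) Reversal.** Each $h:f\Rightarrow g$ has a reverse $-h:g\Rightarrow f$, and $-0_f=0_f$.
- **(S) Sum.** Homotopies $h:f\Rightarrow g$ and $k:g\Rightarrow g'$ have a sum $h+k:f\Rightarrow g'$, and $0_f+h=h=h+0_g$.
- **(Γ) Connection.** For each $h:X\rightsquigarrow Y$ starting at $f$, there is given a homotopy $\widehat h:CX\rightsquigarrow Y$ from the map $0_f$ to the map $h$. It satisfies $\widehat h\cdot i_0=0_f$ and $\widehat h\cdot i_1=h$, and it is constant if $h$ is.

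The operations are required to commute with whiskering:
$$-(bh\cdot a)=b(-h)\cdot a,\qquad bh\cdot a+bk\cdot a=b(h+k)\cdot a,\qquad \widehat{bh\cdot a}=b\widehat h\cdot Ca.$$

One should picture $\widehat h$ as $(t,t')\mapsto h(\min(t,t'))$. No associativity or inverse law is assumed.

### Duality

Write $h^\sharp:X\to PY$ for the transpose of $h$. By the Yoneda lemma there are unique natural maps $e_0,e_1:PY\to Y$ and $c:Y\to PY$ with
$$e_0h^\sharp=h_0,\qquad e_1h^\sharp=h_1,\qquad (0_f)^\sharp=cf.$$
Thus $(P,e_0,e_1,c)$ is a cylinder on $\mathcal A^{op}$ with right adjoint $C$. It has the same homotopies, ends and constants as $C$, with the two kinds of whiskering exchanged.

This cylinder is again structured. Operations (R) and (S) carry over unchanged. In terms of the transpose $\sigma_h:CX\to PY$ of $\widehat h$, the conditions on the connection read
$$e_0\sigma_h=fp,\qquad e_1\sigma_h=h,\qquad \sigma_hi_0=cf,\qquad \sigma_hi_1=h^\sharp,$$
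$$\sigma_{0_f}=cfp,\qquad \sigma_{bh\cdot a}=Pb\circ\sigma_h\circ Ca.$$
This list is self-dual.

### The classes of maps

By (R), (S) and whiskering, being homotopic is a congruence $\simeq$ on $\mathcal A$. The class $\mathcal W$ of *homotopy equivalences* consists of the maps that become invertible in $\mathcal A/{\simeq}$.

A map $q:X\to Y$ is a *fibration* if, for every $x:T\to X$ and every $\delta:T\rightsquigarrow Y$ starting at $qx$, there is a homotopy $\lambda:T\rightsquigarrow X$ starting at $x$ with $q\lambda=\delta$. It is a *normal fibration* (Williamson's "normally cloven fibration") if the lifts $\lambda(x,\delta)$ can be chosen so that
$$\lambda(x,\delta)\cdot a=\lambda(xa,\delta\cdot a),\qquad \lambda(x,0)=0_x. \tag{N}$$

*Cofibrations* and *normal cofibrations* are defined dually. Thus $m:A\to B$ is a cofibration if, for every $g:B\to Z$ and every $h:A\rightsquigarrow Z$ starting at $gm$, there is a homotopy $K:B\rightsquigarrow Z$ starting at $g$ with $K\cdot m=h$. Equivalently, $m$ has the left lifting property against every $e_0:PZ\to Z$.

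**Theorem.** *Let $\mathcal A$ be a category with finite limits and colimits and a structured cylinder. Then each of*

1. *(cofibrations, $\mathcal W$, normal fibrations),*
2. *(normal cofibrations, $\mathcal W$, fibrations)*

*is a model structure on $\mathcal A$.*

## 3. The proof

We work with the end points of lifted homotopies. A *transport* on $q:X\to Y$ assigns a map $x\triangleright\delta:T\to X$ to each $x:T\to X$ and each $\delta:T\rightsquigarrow Y$ starting at $qx$, in such a way that
$$q(x\triangleright\delta)=\delta_1,\qquad (x\triangleright\delta)a=xa\triangleright(\delta\cdot a),\qquad x\triangleright0=x. \tag{T}$$
Composition binds more tightly than $\triangleright$.

A homotopy $k:T\rightsquigarrow X$ is itself a map $CT\to X$. It can therefore be transported along any $\theta:CT\rightsquigarrow Y$ starting at the map $qk$. The result is again a homotopy $T\rightsquigarrow X$, and by (T) its ends are
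$$(k\triangleright\theta)_\varepsilon=k_\varepsilon\triangleright(\theta\cdot i_\varepsilon),\qquad \varepsilon=0,1. \tag{E}$$

**Lemma 1.** *A map is a normal fibration if and only if it has a transport. Given a transport, lifts satisfying (N) can be chosen so that $\lambda(x,\delta)$ ends at $x\triangleright\delta$.*

*Proof.* Given lifts satisfying (N), the formula $x\triangleright\delta=\lambda(x,\delta)_1$ defines a transport.

Conversely, given a transport on $q$, put
$$\lambda(x,\delta)=0_x\triangleright\widehat\delta .$$
This is defined because $\widehat\delta$ starts at $0_{qx}=q0_x$. By (T) we have $q\lambda(x,\delta)=\delta$. By (E) the ends are $x\triangleright0=x$ and $x\triangleright\delta$. Moreover
$$\lambda(x,\delta)\cdot a=0_{xa}\triangleright(\widehat\delta\cdot Ca)=\lambda(xa,\delta\cdot a).$$
If $\delta$ is constant then so is $\widehat\delta$, and $\lambda(x,\delta)=0_x$. ∎

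**Lemma 2.** *Every $f:X\to Y$ factors as $qj$, where $q$ is a normal fibration and $j$ is a cofibration in $\mathcal W$ with the left lifting property against all normal fibrations.*

*Proof.* Let $N$ be the pullback of $f$ and $e_0:PY\to Y$. A map $T\to N$ is a pair $(x,\gamma)$, where $x:T\to X$ and $\gamma:T\rightsquigarrow Y$ starts at $fx$. Define $j:X\to N$, $q:N\to Y$ and a transport on $q$ by
$$j=(1_X,0_f),\qquad q(x,\gamma)=\gamma_1,\qquad (x,\gamma)\triangleright\delta=(x,\gamma+\delta).$$
Then $qj=f$. Conditions (T) hold by (S), so $q$ is a normal fibration. Let $\lambda$ be the lifts given by Lemma 1.

Write $1_N=(r,\omega)$, so that $rj=1$ and $\omega\cdot j=0_f$. The homotopy $D=\lambda(jr,\omega)$ starts at $jr=(r,0)$ and ends at $(r,0+\omega)=1_N$. Hence $j\in\mathcal W$. Also $D\cdot j=\lambda(j,0)=0_j$ by (N).

Suppose that $q'u=vj$, where $q'$ is a normal fibration. Then $vD:q'ur\Rightarrow v$. Using a transport on $q'$, put $\ell=ur\triangleright vD$. We get $q'\ell=v$ and $\ell j=u\triangleright0=u$, so $j$ lifts against $q'$.

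Finally, each $e_0:PZ\to Z$ is a normal fibration, with transport $\gamma\triangleright\delta=(-\delta)+\gamma$. So $j$ is a cofibration. ∎

**Lemma 3.** *Every cofibration $m:A\to B$ has the left lifting property against every normal fibration $q:X\to Y$ that lies in $\mathcal W$.*

*Proof.* Fix a transport on $q$.

*Step 1: there are $s:Y\to X$ and $H:sq\Rightarrow1_X$ with $qs=1$ and $qH=0_q$.*

Choose $s':Y\to X$ and $\eta:qs'\Rightarrow1_Y$, and put $s=s'\triangleright\eta$. Then $qs=1$. Since $q$ is invertible in $\mathcal A/{\simeq}$, its inverse there is $s$. So there is a homotopy $h:1_X\Rightarrow sq$.

The homotopies $h:1_X\Rightarrow sq$ and $sqh:sq\Rightarrow sq$ have the same image $\delta=qh$ under $q$. Transport both along $-\widehat\delta:\delta\Rightarrow0_q$, putting
$$U=h\triangleright(-\widehat\delta),\qquad V=sqh\triangleright(-\widehat\delta).$$
By (T), $qU=qV=0_q$. Since $(-\widehat\delta)\cdot i_0=0_q$ and $(-\widehat\delta)\cdot i_1=-\delta$, formula (E) gives
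$$U:\ 1_X\Rightarrow sq\triangleright(-\delta),\qquad V:\ sq\Rightarrow sq\triangleright(-\delta).$$
Take $H=V+(-U)$. Then $qH=0_q+(-0_q)=0_q$.

*Step 2: the lift.*

Suppose that $qu=vm$. The homotopy $H\cdot u$ runs from $squ=svm$ to $u$. Since $m$ is a cofibration, there is $K:B\rightsquigarrow X$ with $K_0=sv$ and $K\cdot m=H\cdot u$.

Then $K_1m=u$. The homotopy $-qK:qK_1\Rightarrow v$ satisfies $(-qK)\cdot m=-(qH\cdot u)=0$. By (T), the map
$$\ell=K_1\triangleright(-qK)$$
satisfies $q\ell=v$ and $\ell m=u\triangleright0=u$. ∎

**Proof of the Theorem.** Part 2 is part 1 for $\mathcal A^{op}$, so we check the model category axioms for part 1.

*Two-out-of-three and retracts.* The class $\mathcal W$ satisfies two-out-of-three and is closed under retracts, because the same is true of the isomorphisms of $\mathcal A/{\simeq}$. Cofibrations are defined by a left lifting property, so they are closed under retracts and composition.

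Let $q'$ be a retract of a normal fibration $q$, say $qa=a'q'$ and $q'b=b'q$ with $ba=1$ and $b'a'=1$. Then $(x,\delta)\mapsto b(ax\triangleright a'\delta)$ is a transport on $q'$, so $q'$ is a normal fibration.

*Factorisation.* Lemma 2 factors any map $f$ as a cofibration in $\mathcal W$ followed by a normal fibration.

For the other factorisation, Lemma 2 in $\mathcal A^{op}$ gives $f=wm$ with $m$ a cofibration and $w\in\mathcal W$. Factor $w=qj$ by Lemma 2. Then $f=q(jm)$, where $jm$ is a cofibration and the normal fibration $q$ lies in $\mathcal W$ by two-out-of-three.

*Lifting.* One lifting axiom is Lemma 3.

For the other, let $m$ be a cofibration in $\mathcal W$, and factor $m=qj$ by Lemma 2. Then $q\in\mathcal W$, so Lemma 3 gives $t$ with $tm=j$ and $qt=1$. Thus $m$ is a retract of $j$, and it inherits the left lifting property against normal fibrations. ∎

As in [W], the only limits and colimits used are the pullbacks $N$ and their duals, the mapping cylinders. The axiom of choice is not used.

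## 4. Deduction of Williamson's theorem

It remains to match definitions. In the notation of [W, Chapter 3], structure (a) on $C$ consists of the contraction $p$ and the following natural maps.

- An involution $v:C\to C$, with $vi_0=i_1$, $vi_1=i_0$ and $pv=p$.

- A subdivision $s:C\to S$, with $si_0=r_1i_0$ and $si_1=r_0i_1$. Here $S$ is the pushout of two copies of $C$, with coprojections satisfying $r_1i_1=r_0i_0$. Write $[h,k]$ for the map out of this pushout that restricts to $h$ along $r_1$ and to $k$ along $r_0$. Strictness of identities means
$$[i_0p,1]s=1=[1,i_1p]s.$$

- A connection $\Gamma=\Gamma_{lr}:CC\to C$, with
$$\Gamma_X\,i_{0,CX}=\Gamma_X\,C(i_{0,X})=i_0p,\qquad \Gamma_X\,i_{1,CX}=\Gamma_X\,C(i_{1,X})=1,\qquad p_X\Gamma_X=p_Xp_{CX}.$$

Since $\mathcal A$ has pushouts, $S$ is computed objectwise. For homotopies with domain $X$, put
$$-h=hv_X,\qquad h+k=[h,k]s_X,\qquad \widehat h=h\Gamma_X.$$
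The three groups of equations give (R), (S) and (Γ) respectively. Naturality gives commutation with whiskering. So $C$ is a structured cylinder.

Williamson's compatibility conditions on the adjunction say exactly that the end points and contraction of his co-cylinder are the maps $e_0,e_1,c$ of Section 2. His classes of maps are then ours; for fibrations he writes homotopies as maps $T\to PY$. Both parts of his theorem follow.

His two corollaries for an interval $I$ in a monoidal category are the case $C=-\otimes I$. There he assumes that $C$ has a right adjoint and that each $X\otimes-$ preserves the pushout defining the subdivided interval. Tensoring the structure maps of $I$ with $X$ therefore gives (a).

## 5. The hypotheses are strictly weaker

This section is not needed for the proof.

Regard $\Gamma_{ur}$ and $\Gamma_{lr}$ as homotopies $CX\rightsquigarrow CX$. The compatibility condition in (c) says that
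$$\Gamma_{ur}+\Gamma_{lr}=0_{1_{CX}}.$$
The connection axioms include $\Gamma_{ur}\cdot i_1=v$ and $\Gamma_{lr}\cdot i_1=1_{CX}$. Whiskering the displayed equation with $i_1$ and with any $h:CX\to Y$ gives
$$(-h)+h=0_{h_1}. \tag{I}$$
If instead $P$ has (c), then (I) holds for the operations defined by $P$. So both parts of Williamson's theorem require a reversal and a sum satisfying (I).

**Proposition.** *There is a structured cylinder on the category of small categories for which no reversal and sum commuting with whiskering satisfy (I).*

*Proof.* Let $CX$ consist of two copies of $X$, with arrows $(x,0)\to(x,1)$ and $(x,1)\to(x,0)$ freely adjoined for each object $x$. A homotopy $h:F\Rightarrow G$ is then a family of pairs
$$\alpha_x:Fx\to Gx,\qquad \beta_x:Gx\to Fx,$$
subject to no equations. The right adjoint sends $Y$ to the category whose objects are the pairs of arrows $y_0\rightleftarrows y_1$ and whose arrows are all pairs $(y_0\to y_0',\ y_1\to y_1')$.

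Constant homotopies consist of identities. Reversal exchanges $\alpha$ and $\beta$, and the sum is given by composition. The homotopy $\widehat h$ consists of identities at $(x,0)$ and of $(\alpha_x,\beta_x)$ at $(x,1)$. These operations satisfy (R), (S) and (Γ) and commute with whiskering.

Now take any reversal and sum commuting with whiskering. Consider homotopies whose domain is the terminal category; each is a single pair $(\alpha,\beta)$. Let $Y$ be the free category on the graph $0\rightleftarrows1\rightleftarrows2$, with its two generating homotopies $h:0\Rightarrow1$ and $k:1\Rightarrow2$. The arrow $\alpha$ of $h+k$ is a path from $0$ to $2$, so it contains the edge $1\to2$.

By freeness there is a functor $b:Y\to Y$ with $bh=-k$ and $bk=k$. The arrow $\alpha$ of $(-k)+k=b(h+k)$ still contains the edge $1\to2$. It is therefore not an identity, and (I) fails. ∎

The Theorem applies to this cylinder, whereas no choice of structure on it satisfies the hypotheses of either part of Williamson's theorem.
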